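\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}

\title{\textbf{A short proof of the asymptotic stability of\\ weak saturation numbers in random graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(G,F)$ is the least number of edges of a graph $G$ from which the other edges can be recovered one at a time, each completing a copy of $F$. Kalinichenko, Miralaei, Mohammadian, and Tayfeh-Rezaie proved that $\wsat(\Gnp,F)=\wsat(K_n,F)(1+o(1))$ with high probability, for every graph $F$ and constant $p$. We give a short elementary proof which works for all $p=n^{-o(1)}$. It rests on an exchange argument, two union bounds, and the Erd\H{o}s--Szekeres bound on Ramsey numbers. The exchange argument also gives the exact stability theorem of the same authors, in a wider range of $p$.
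\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $G$ and $F$ be graphs. An $F$-free spanning subgraph $H$ of $G$ is \textsl{weakly $(G,F)$-saturated} if the missing edges of $G$ can be inserted into $H$ one after another, each lying in a copy of $F$ at the moment of its insertion. The \textsl{weak saturation number} $\wsat(G,F)$ is the smallest number of edges that such an $H$ can have. We abbreviate $\wsat(K_n,F)$ to $\wsat(n,F)$.

This parameter goes back to Bollob\'as \cite{Bollobas}, and its value for complete graphs was found by Lov\'asz \cite{Lovasz}. For general $F$, Alon \cite{Alon} showed that $\wsat(n,F)/n$ converges.

Let $\Gnp$ be the random graph on $n$ vertices whose edges appear independently with probability $p$. An event holds \textsl{with high probability} if its probability tends to $1$ as $n\to\infty$. Kor\'andi and Sudakov \cite{KS} showed that, for constant $p$ and complete $F$, we have $\wsat(\Gnp,F)=\wsat(n,F)$ with high probability. This property is known as \textsl{stability}. Its threshold for complete $F$ is studied in \cite{BMTZ,CPSTZ}. Kalinichenko and Zhukovskii \cite{KZ} proved stability for further graphs and conjectured that, for constant $p$, it holds for every $F$.

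Kalinichenko, Miralaei, Mohammadian, and Tayfeh-Rezaie \cite[Theorem 1.3]{KMMT} established the asymptotic form of this conjecture. Their result is the case of constant $p$ in the next theorem, which we prove in Section~\ref{S.2}.

\begin{restatable}{theorem}{asymp}\label{thm:asymp}
If $F$ is a graph without isolated vertices and $p=n^{-o(1)}$, then with high probability
$$\wsat\big(\Gnp,F\big)=\wsat(n,F)\big(1+o(1)\big).$$
\end{restatable}

The proof in \cite{KMMT} partitions $\Gnp$ into cliques of growing size, using the threshold for powers of Hamiltonian cycles \cite{KNP,Riordan}, and places an optimal graph on each clique. It then links the cliques through two auxiliary vertex sets per clique and recovers the other edges in several rounds. It also uses Alon's theorem and Spencer's theorem on extensions \cite{Spencer}. The resulting error is $o(n)$. When $F$ has a vertex of degree $1$, the number $\wsat(n,F)$ is bounded, so this case needs the separate exact result \cite[Theorem 1.4]{KMMT}. Terekhov and Zhukovskii \cite[Lemmas 4.3 and 4.4]{TZ} extended the upper bound to induced subgraphs of $\Gnp$. They choose the cliques greedily, with the help of Janson's inequality, but still invoke the linking argument of \cite{KMMT}.

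Our proof has no linking stage. We put into $H$ \emph{all} edges inside a set of $O(n^{1/3})$ vertices, at a cost of $O(n^{2/3})$, and cover the other vertices by cliques of one fixed size which overlap this set. An exchange argument shows that no further edges are needed. The only result we quote is the Erd\H{o}s--Szekeres bound. In particular, Alon's theorem is not assumed.

In Section~\ref{S.3}, the same exchange argument gives the exact result as well.

\begin{restatable}{theorem}{exact}\label{thm:exact}
Let $F$ have $s$ vertices and minimum degree $\delta\geqslant1$, and suppose that the integers $\wsat(m,F)-(\delta-1)m$, for $m\geqslant s-1$, are bounded below. Let $d_F$ be their minimum, first attained at $m=k$. Then $\wsat(n,F)=(\delta-1)n+d_F$ for all $n>k+s$. Moreover, if $p\geqslant n^{-1/(k+s)}\log n$, then $\wsat(\Gnp,F)=\wsat(n,F)$ with high probability.
\end{restatable}

In \cite[Theorem 1.4]{KMMT}, this is proved with the same $k$ for $p\geqslant n^{-1/(2k+3)}\log n$. That range is smaller, because $k+s\leqslant 2k+1$.

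Several of our ingredients are borrowed. The lower bound in Lemma~\ref{lem:core}(i) is the argument of Kor\'andi and Sudakov \cite{KS}. Repeating one efficient finite example is the subadditivity idea behind Alon's theorem, and placing optimal graphs on cliques of $\Gnp$ comes from \cite{KMMT}. The greedy choice of cliques appears in \cite[Lemma 4.4]{TZ}. A small set containing a clique in the common neighborhood of every pair is used, for a different purpose, in \cite[Lemma 4.5]{TZ}. The construction in Section~\ref{S.3} follows \cite{KS,BMTZ,KMMT}; there, our exchange argument takes the place of the walk along a power of a Hamiltonian path used in \cite{BMTZ,KMMT}.

We close the introduction with notation. From now on, $F$ is a fixed graph with $s$ vertices and minimum degree $\delta\geqslant1$. For $X\subseteq V(G)$, we write $G[X]$ for the induced subgraph, $X+v$ for $X\cup\{v\}$, and $N(X)$ for the set of common neighbors of $X$, which is disjoint from $X$. A \textsl{$t$-clique} is a set of $t$ pairwise adjacent vertices. An \textsl{optimal graph} on a clique $K$ of $G$ is a weakly $(G[K],F)$-saturated graph with $\wsat(|K|,F)$ edges.

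Given a spanning subgraph $H$ of $G$, keep adding edges of $G$ that complete a copy of $F$ for as long as possible. The edges of the final graph are called \textsl{active}, and a clique is \textsl{active} if all its edges are. For instance, $K$ is active whenever $H$ contains an optimal graph on $K$. If all edges of $G$ are active, then $\wsat(G,F)\leqslant|E(H)|$. This holds even if $H$ is not $F$-free, since we may repeatedly delete an edge from a copy of $F$ and then restore these edges in reverse order.

\section{Asymptotic stability}\label{S.2}

This section contains the whole proof of Theorem~\ref{thm:asymp}. Each edge of $K_s$ lies in a copy of $F$ inside $K_s$, which gives the following rule.

\begin{observation}\label{obs}
Let $xy\in E(G)$ and let $Q$ be a set of $s-2$ other vertices. If $Q+x$ and $Q+y$ are active cliques, then $xy$ is active.
\end{observation}

Call $U\subseteq V(G)$ a \textsl{core} if every set of at most $s$ vertices of $G$ has a common neighbor in $U$. Choosing common neighbors one at a time, we see that for a core $U$ and any set $X$ of at most $s$ vertices,
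\begin{equation}\label{eq:ext}
U\cap N(X)\text{ contains an $(s-|X|)$-clique.}
\end{equation}

\begin{lemma}\label{lem:core}
Let $G$ be a graph on $n$ vertices with a core $U$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\wsat(G,F)\geqslant\wsat(n,F)$.
\item Suppose that all edges of $G[U]$ are active and that each vertex outside $U$ lies in an active clique with at least $s-2$ vertices in $U$. Then all edges of $G$ are active.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:ext}, adding any nonedge to $G$ completes a copy of $K_s$, and hence of $F$. So every weakly $(G,F)$-saturated graph is weakly $(K_n,F)$-saturated.

(ii) Suppose that an edge $uv$ with $u\in U$ and $v\notin U$ is not active. Among the $(s-2)$-sets $Q\subseteq U$ for which $Q+v$ is an active clique, choose one containing the most neighbors of $u$. Then $u\notin Q$. Also, some $q\in Q$ is not adjacent to $u$, as otherwise $uv$ would be active by Observation~\ref{obs}. Let $w\in U$ be a common neighbor of the $s$ vertices of $Q\cup\{u,v\}$. The cliques $Q+v$ and $Q+w$ are active, so $vw$ is active. Replacing $q$ with $w$ now contradicts the choice of $Q$.

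Thus every edge meeting $U$ is active. For any other edge $xy$, apply Observation~\ref{obs} to the clique given by \eqref{eq:ext} with $X=\{x,y\}$.
\end{proof}

The next lemma records all that we need from the random graph.

\begin{lemma}\label{lem:random}
Let $r\geqslant2$ be a fixed integer, let $p=n^{-o(1)}$, and fix a set $W$ of $\lceil n^{1/3}\rceil$ vertices. With high probability, in $\Gnp$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item every set of at most $r$ vertices has a common neighbor in $W$;
\item every set of at least $n^{1/3}$ vertices contains an $r$-clique.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability that some $r$-set has no common neighbor in $W$ is at most
\begin{equation}\label{eq:union}
n^r(1-p^r)^{|W|-r}\leqslant\exp\big(r\log n-p^r(|W|-r)\big).
\end{equation}
This tends to $0$, which gives (a).

For (b), put $a=\lfloor n^{1/(3r)}\rfloor$. The probability that there is an independent set of size $a$ is at most $n^a(1-p)^{\binom a2}\leqslant(ne^{-p(a-1)/2})^a=o(1)$. By the theorem of Erd\H{o}s and Szekeres \cite{ES}, every graph with at least $\binom{a+r-2}{r-1}$ vertices has an independent set of size $a$ or an $r$-clique. Since $\binom{a+r-2}{r-1}\leqslant a^{r-1}\leqslant n^{1/3}$, part (b) follows.
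\end{proof}

With these two lemmas in hand, we restate and prove the main theorem.

\asymp*

\begin{proof}
Let $G\sim\Gnp$. Suppose first that $\delta\geqslant2$, and define
$$c=\inf_{k\geqslant s}\frac{\wsat(k,F)}{k-s+2}.$$
For $k\geqslant s$, a weakly $(K_k,F)$-saturated graph has no isolated vertex, since the first edge added at such a vertex could not lie in a copy of $F$. Hence $c\geqslant1/2$. Fix $\varepsilon>0$ and choose $k\geqslant s$ with $\wsat(k,F)\leqslant(c+\varepsilon)(k-s+2)$. We may assume that $G$ satisfies (a) and (b) of Lemma~\ref{lem:random} with $r=k$.

Take a maximal family $V_1,\ldots,V_m$ of disjoint $(k-s+2)$-cliques avoiding $W$, and let $U=V(G)\setminus(V_1\cup\cdots\cup V_m)$. As $U\supseteq W$, the set $U$ is a core by (a). By maximality and (b), we have $|U\setminus W|<n^{1/3}$, so $G[U]$ has $O(n^{2/3})$ edges.

Using (a) $s-2$ times, extend each $V_i$ to a $k$-clique $V_i'$ by adding vertices of $W$. Different cliques may use the same vertices of $W$. Let $H$ consist of all edges of $G[U]$ and an optimal graph on each $V_i'$. Every $V_i'$ is active and has $s-2$ vertices in $U$, so both parts of Lemma~\ref{lem:core} apply. Since $m(k-s+2)\leqslant n$, we obtain
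$$c(n-s+2)\leqslant\wsat(n,F)\leqslant\wsat(G,F)\leqslant|E(H)|\leqslant(c+\varepsilon)n+O(n^{2/3}).$$
As $c\geqslant1/2$, the ratio $\wsat(G,F)/\wsat(n,F)$ lies in $[1,1+3\varepsilon]$ with high probability. Since $\varepsilon$ was arbitrary, this settles the case $\delta\geqslant 2$.

Now suppose that $\delta=1$. Choose $k\geqslant s$ minimizing $\wsat(k,F)$, and assume (a) with $r=k+s$. Then $G$ has a $k$-clique $K$, and $U=N(K)$ is a core. Let $H$ consist only of the edges of an optimal graph on $K$. Any edge leaving an active clique of size at least $s-1$ is active, as it can serve as a pendant edge of $F$. Applying this to $K$, and then to $K+u$ for each $u\in U$, shows that all edges meeting $U$ are active. So are all other edges, by \eqref{eq:ext} and Observation~\ref{obs}. By Lemma~\ref{lem:core}(i) and the choice of $k$,
$$\wsat(n,F)\leqslant\wsat(G,F)\leqslant\wsat(k,F)\leqslant\wsat(n,F),$$
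so equality holds throughout.
\end{proof}

\section{Exact stability}\label{S.3}

For an exact result we cannot pay for all edges of a core. Instead, as in the case $\delta=1$ above, we grow the core from a single clique.

\exact*

\begin{proof}
Let $G$ be any graph on $n>k+s$ vertices in which every $k+s$ vertices have a common neighbor. Then $G$ has a $k$-clique $K$, and $U=K\cup N(K)$ is a core. For $v\in N(K)$, put $C_v=K$. For $v\notin U$, let $C_v$ be an $(s-1)$-clique in $U\cap N(\{v\})$, which exists by \eqref{eq:ext}. Let $H$ consist of an optimal graph on $K$ and, for each $v\notin K$, the edges from $v$ to $\delta-1$ chosen vertices of $C_v$.

If $C_v$ is active, then so is $C_v+v$. Indeed, let $u\in C_v$ be a vertex that was not chosen. Map a vertex of $F$ of degree $\delta$ to $v$, its neighbors to $u$ and the chosen vertices, and the rest of $F$ to other vertices of $C_v$. This copy of $F$ shows that $uv$ is active.

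Since $K$ is active, $K+v$ is therefore active for each $v\in N(K)$. By Observation~\ref{obs}, all edges of $G[U]$ are active. Hence $C_v$, and with it $C_v+v$, is active for each $v\notin U$. The definition of $d_F$ and Lemma~\ref{lem:core} now give
\begin{align*}
(\delta-1)n+d_F&\leqslant\wsat(n,F)\leqslant\wsat(G,F)\\
&\leqslant\wsat(k,F)+(\delta-1)(n-k)=(\delta-1)n+d_F.
\end{align*}
Taking $G=K_n$ proves the first assertion.

For the second, use the bound \eqref{eq:union} with $r=k+s\geqslant3$ and with $W$ the entire vertex set. If $p\geqslant n^{-1/r}\log n$, then $\Gnp$ fails our assumption on $G$ with probability at most $\exp(r\log n-(1-r/n)\log^rn)=o(1)$.
\end{proof}

\end{document}
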